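\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[P\'olya's urn on graphs: a short proof of convergence]{P\'olya's urn with graph based interactions:\\ a short proof of convergence at linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each vertex of a finite connected graph $G$ holds a bin of balls. In every round, each edge gives a new ball to one of its endpoints, chosen in proportion to the contents of the two bins. Chen and Lucas showed that the proportions of balls converge almost surely to a deterministic point when $G$ is not balanced-bipartite, and to a point of an explicit segment when $G$ is regular and bipartite. We prove both theorems by one short argument, based on the convergence of $L^2$-bounded martingales and the inequality of arithmetic and geometric means. No differential equation is used. The argument applies to every finite graph or hypergraph, so it also recovers a theorem of Lima and proves a conjecture of Alves, Barros and Lima.
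\end{abstract}

\maketitle

\section{Introduction and statement of results}

We study the linear case of the urn model of Bena\"im, Benjamini, Chen and Lima \cite{BBCL}. Fix a finite connected graph $G=(V,E)$ with vertex set $V=[m]=\{1,\dots,m\}$ and $N\ge1$ edges. For a vector $v\in\mathbb R^m$ and an edge $e$, write $v_e=\sum_{i\in e}v_i$. Vertex $i$ holds $B_i(n)$ balls at time $n$, starting from $B_i(0)\ge1$. At each step, every edge gives one new ball to one of its vertices. If $\F_n$ denotes the history up to time $n$, the rule is
\begin{equation}\label{rule}
\mathbb P[\,e\text{ gives its ball to }i\text{ at step }n+1\mid\F_n]=\frac{B_i(n)}{B_e(n)},\qquad i\in e.
\end{equation}
The total number of balls at time $n$ is $T_n=T_0+nN$. The object of study is the vector of proportions $x(n)=B(n)/T_n$, which lies in the simplex
\[
\Delta=\Big\{v\in[0,1]^m:\sum_i v_i=1\Big\}.
\]

A graph is \emph{balanced-bipartite} if it is bipartite with two parts of equal size. For all other connected graphs, \cite{BBCL} showed that $x(n)$ converges to one of finitely many points. Chen and Lucas reduced this finite set to a single point.

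\begin{theorem}[{\cite[Theorem 1.1]{CL}}]\label{unbalanced}
If the finite connected graph $G$ is not balanced-bipartite, then $x(n)\to v(G)$ almost surely, where the point $v(G)\in\Delta$ depends only on $G$.
\end{theorem}

For a regular bipartite graph with parts $V_1,V_2$, it was known from \cite{BBCL} that $x(n)$ approaches the segment
\[
\Omega=\{v:\ v_i=p\text{ on }V_1,\ v_i=q\text{ on }V_2,\text{ for some }p,q\ge0\text{ with }p+q=2/m\}.
\]
The second theorem of Chen and Lucas rules out oscillation along this segment.

\begin{theorem}[{\cite[Theorem 1.2]{CL}}]\label{regular}
If the finite connected graph $G$ is regular and bipartite, then almost surely $\lim_n x(n)$ exists and belongs to $\Omega$.
\end{theorem}

Lima \cite{Lima} later proved convergence for the remaining graphs. Alves, Barros and Lima \cite{ABL} corrected one step of that proof, obtained partial results for hypergraphs, and conjectured convergence for all of them. We treat all these cases together. Define
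\[
Q(v)=\prod_{e\in E}v_e^{1/N},\qquad \M=\Big\{w\in\Delta:Q(w)=\max_\Delta Q\Big\}.
\]
Since $Q$ is continuous, $\M$ is nonempty. Clearly $\max_\Delta Q>0$.

\begin{theorem}\label{general}
Almost surely, $x(n)$ converges to a point of $\M$.
\end{theorem}

The proofs in \cite{BBCL,CL,Lima,ABL} compare $x(n)$ with a differential equation. For Theorem \ref{unbalanced} they need a limit set theorem for stochastic approximations, a classification of the equilibria, and a probabilistic argument excluding the unstable ones. For Theorem \ref{regular} they use eigenvalue estimates, an invariant foliation near $\Omega$, and shadowing. None of this is needed below. Our starting point is that a bin leaves each integer value at most once, so the squares of its relative increments are summable, however slowly it grows. Consequently the accumulated noise in $\log x_i(n)$ converges, even if $x(n)$ approaches the boundary of $\Delta$. The rest is a deterministic argument of a few lines.

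The ingredients have the following origins. Up to an additive constant, $\log Q$ is the Lyapunov function of \cite{BBCL}. The function $H_w$ below and the expression for its drift come from \cite[Lemma 3.1]{CL}, where they are applied to the differential equation; we apply them to the urn itself. The analysis of edge sums in Section \ref{sec:unbalanced} also appears in \cite{CL,Lima}. Logarithmic sub- and supermartingales were used by Volkov \cite{Volkov} for the classical urn and by Laslier and Laslier \cite{LL} for urns driven by tournaments, and estimates like Lemma \ref{log} are known for randomly reinforced urns \cite{ZHCC}. Our last step, measuring relative entropy from an accumulation point, is the classical device of Csisz\'ar and Tusn\'ady \cite{CT} for proving convergence of multiplicative algorithms such as Cover's \cite{Cover}. Similar arguments are used for stochastic mirror descent \cite{ZMBBG}. What we add is the observation that these tools combine into a complete proof for the present model.

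Section \ref{sec:prelim} contains two elementary lemmas, and Section \ref{sec:general} proves Theorem \ref{general}. Sections \ref{sec:unbalanced} and \ref{sec:regular} deduce Theorems \ref{unbalanced} and \ref{regular} by identifying $\M$. Section \ref{sec:other} covers the remaining graphs and hypergraphs.

\section{Two elementary lemmas}\label{sec:prelim}

The first lemma is the only probabilistic step of the paper.

\begin{lemma}\label{log}
Let $(Z_n)$ be an $(\F_n)$-adapted sequence of positive integers with $0\le Z_{n+1}-Z_n\le N$. Then
\[
\log Z_n-\sum_{k<n}\frac{\E[Z_{k+1}-Z_k\mid\F_k]}{Z_k}
\]
converges almost surely to a finite limit.
\end{lemma}

\begin{proof}
Put $a_k=(Z_{k+1}-Z_k)/Z_k$. The integers $Z_k$ for which $a_k\ne0$ are distinct, so
\[
\sum_{k\ge0}a_k^2\le\sum_{b\ge1}\frac{N^2}{b^2}\le2N^2.
\]
The expression in the lemma equals
\[
\log Z_0+\sum_{k<n}\big(\log(1+a_k)-a_k\big)+\sum_{k<n}\big(a_k-\E[a_k\mid\F_k]\big).
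\]
The first sum converges because $|\log(1+a)-a|\le a^2$ for $a\ge0$. The second is a martingale whose second moment is at most $\E\sum_k a_k^2\le2N^2$, so it converges almost surely.
\end{proof}

For $w\in\Delta$, define a continuous function $H_w:\Delta\to[-\infty,0]$ by
\[
H_w(v)=\sum_{i:\,w_i>0}w_i\log v_i,
\]
with $\log0=-\infty$. The second lemma is the equality case of Gibbs' inequality.

\begin{lemma}\label{gibbs}
If $v,w\in\Delta$ and $H_w(v)=H_w(w)$, then $v=w$.
\end{lemma}

\begin{proof}
Let $S=\{i:w_i>0\}$. As $H_w(w)$ is finite, $v_i>0$ on $S$. By $\log t\le t-1$,
\[
0=\sum_{i\in S}w_i\log\frac{v_i}{w_i}\le\sum_{i\in S}(v_i-w_i)\le0.
\]
Equality in $\log t\le t-1$ requires $t=1$, so $v_i=w_i$ on $S$. These coordinates already sum to $1$, hence $v=w$.
\end{proof}

\section{General graphs: Proof of Theorem \ref{general}}\label{sec:general}

Let $\gamma_k=N/T_k$, so that $\sum_k\gamma_k=\infty$. By \eqref{rule},
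\[
\frac{\E[B_i(k+1)-B_i(k)\mid\F_k]}{B_i(k)}=\sum_{e\ni i}\frac1{B_e(k)}=\frac{\gamma_k}{N}\sum_{e\ni i}\frac1{x_e(k)}.
\]
Apply Lemma \ref{log} to $B_i(n)$ and to $T_n$, and subtract. Almost surely, for every $i\in[m]$,
\begin{equation}\label{coordinates}
\log x_i(n)=r_i(n)+\sum_{k<n}\gamma_k\bigg(\frac1N\sum_{e\ni i}\frac1{x_e(k)}-1\bigg),
\end{equation}
where $r_i(n)$ has a finite limit. Fix a realization for which this holds. No further null set will be discarded, so what follows is valid for all $w\in\M$ at once.

Let $w\in\M$. Multiplying \eqref{coordinates} by $w_i$ and summing over $i$ gives
\begin{equation}\label{entropy}
H_w(x(n))=\sum_i w_ir_i(n)+\sum_{k<n}\gamma_k\bigg(\frac1N\sum_{e\in E}\frac{w_e}{x_e(k)}-1\bigg).
\end{equation}
By the inequality of arithmetic and geometric means (AM--GM),
\begin{equation}\label{amgm}
\frac1N\sum_{e\in E}\frac{w_e}{x_e(k)}-1\ \ge\ \frac{Q(w)}{Q(x(k))}-1\ \ge\ 0.
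\end{equation}
Thus the series in \eqref{entropy} has nonnegative terms. Its partial sums are bounded, because $H_w\le0$ and each $r_i(n)$ converges. So the series converges, which has two consequences.
\begin{enumerate}
\item[(a)] For every $w\in\M$, the sequence $H_w(x(n))$ has a finite limit.
\item[(b)] Some subsequence of $x(n)$ converges to a point $z\in\M$. Indeed, \eqref{amgm} and $\sum_k\gamma_k=\infty$ force $\limsup_k Q(x(k))=\max_\Delta Q$, and $Q$ is continuous on the compact set $\Delta$.
\end{enumerate}

Now take $w=z$ in (a). Along the subsequence in (b), $H_z(x(n))$ tends to $H_z(z)$, so this is the limit of the whole sequence. Every accumulation point $v$ of $x(n)$ therefore satisfies $H_z(v)=H_z(z)$, and equals $z$ by Lemma \ref{gibbs}. Hence $x(n)\to z$. \qed

\section{Not balanced-bipartite graphs: Proof of Theorem \ref{unbalanced}}\label{sec:unbalanced}

By Theorem \ref{general}, it is enough to show that $\M$ has only one point. Let $v,w\in\M$. Multiplying the inequalities $(v_e+w_e)/2\ge\sqrt{v_ew_e}>0$ over all edges yields $Q((v+w)/2)\ge\max_\Delta Q$. None of them can then be strict, so
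\begin{equation}\label{edges}
v_e=w_e\qquad\text{for all }e\in E.
\end{equation}
Thus $u=v-w$ satisfies $u_i=-u_j$ on each edge $\{i,j\}$. Since $G$ is connected, $|u_i|$ does not depend on $i$. If $u\ne0$, the signs of the $u_i$ define a bipartition of $G$, and its parts have equal size because $\sum_i u_i=0$. This contradicts the hypothesis, so $v=w$. \qed

\begin{remark}
The description of $v(G)$ given in \cite{CL} also follows. For $w\in\Delta$ with $Q(w)>0$, put $g_i=\frac1N\sum_{e\ni i}1/w_e$. Then $w\in\M$ if and only if
\[
g_i\le1\ \text{ for all }i,\qquad\text{with equality whenever }w_i>0.
\]
To see this, note that $g_i-1$ is the derivative of $\log Q$ at $w$ along the segment from $w$ to the $i$-th vertex of $\Delta$. It is nonpositive if $w\in\M$, and the equalities then follow from $\sum_i w_ig_i=1$. Conversely, if all $g_i\le1$, then AM--GM gives $Q(v)/Q(w)\le\frac1N\sum_e v_e/w_e=\sum_i v_ig_i\le1$ for every $v\in\Delta$.
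\end{remark}

\section{Regular bipartite graphs: Proof of Theorem \ref{regular}}\label{sec:regular}

By Theorem \ref{general}, it is enough to show that $\M=\Omega$. If $G$ has degree $d$, then $N=dm/2$ and both parts have $m/2$ vertices, so $\Omega\subset\Delta$. For $v\in\Delta$, AM--GM gives
\[
Q(v)\le\frac1N\sum_{e\in E}v_e=\frac dN=\frac2m,
\]
with equality exactly when $v_e=2/m$ for every edge. All points of $\Omega$ satisfy this condition. Conversely, the condition makes $v$ take equal values at any two vertices with a common neighbor. By connectedness, $v$ is then constant on each part, so $v\in\Omega$. \qed

\begin{remark}
For any $G$, statement (a) in Section \ref{sec:general} shows that $\lim_n x_i(n)>0$ as soon as $w_i>0$ for some $w\in\M$. So the support of the limit is almost surely the union of the supports of the points of $\M$. In particular, the limit in Theorem \ref{regular} is almost surely not an endpoint of $\Omega$.
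\end{remark}

\section{Non-regular balanced-bipartite graphs and hypergraphs}\label{sec:other}

Lima's theorem follows in the same way.

\begin{corollary}[{\cite[Theorem 1.1]{Lima}}]
If $G$ is finite, connected and balanced-bipartite, then $x(n)$ converges almost surely to a point of a closed segment, possibly degenerate, that depends only on $G$.
\end{corollary}

\begin{proof}
Fix $w\in\M$, and let $\ell$ be the vector equal to $1$ on one part and $-1$ on the other. The proof of \eqref{edges} used no hypothesis on $G$, and $Q$ depends only on the edge sums. Hence $\M=\{v\in\Delta:v_e=w_e\text{ for all }e\}$. By connectedness, this is the segment $\Delta\cap(w+\mathbb R\ell)$. Apply Theorem \ref{general}.
\end{proof}

Finally, let $E$ be any family of $N\ge1$ nonempty subsets of $[m]$. The rule \eqref{rule} then defines the P\'olya urn on the hypergraph $([m],E)$, and $Q$ and $\M$ are defined as before. In \cite{ABL}, convergence is proved when the map $v\mapsto(v_e)_{e\in E}$ is injective on $\Delta$, and in general on the event that $x(n)$ has no accumulation point on the boundary of $\Delta$. Unconditional convergence is \cite[Conjecture 1.4]{ABL}, of which we know no earlier proof.

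\begin{corollary}
For every finite hypergraph, $x(n)$ converges almost surely to a point of $\M$.
\end{corollary}

\begin{proof}
Sections \ref{sec:prelim} and \ref{sec:general} use neither connectedness nor the fact that an edge has two vertices.
\end{proof}

\end{document}
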